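# A Nonlinear Floor on Hot Dark Matter in Halos and New Limits on Thermal Axions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Limits on decaying hot dark matter require a lower bound on the amount of it that halos contain. Existing limits use a Jeans-scale estimate together with linear theory extrapolated to large overdensities. We derive an explicit lower bound from the nonlinear collisionless dynamics. It holds for bosons and fermions in any spherical halo whose growth obeys three simple inequalities, and it tends to the full cosmic share in the cold limit. We also show that thermal bosons cannot follow the central cusp of a cold halo. Combining the bound with a standard halo growth history and the DESI line search around luminous red galaxies, we find $g_{a\gamma}\lesssim3.5\times10^{-11}\,{\rm GeV}^{-1}(8\,{\rm eV}/m_a)^{2.3}$ for thermal axions of mass 7.7–11.2 eV. This improves on the globular-cluster limit by up to a factor of 2.9 in coupling, or 8 in decay rate.

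## 1 Introduction

A light particle that decoupled while relativistic survives today as hot dark matter (HDM). Before structure forms, its distribution in comoving momentum $q$ is

$$f_0(q)=\frac1{e^{q/T_{\chi,0}}\pm1}.\tag{1.1}$$

Decoupling above the weak scale gives $T_{\chi,0}=0.91$ K. A real scalar then has $\Omega_\chi\simeq1.6\times10^{-3}\,m_\chi/{\rm eV}$, and the structure-formation analysis of Ref. [1] allows masses up to 11.2 eV.

Dror, Sandick, Shams Es Haghi and Yang [2] developed the indirect detection of such relics in cold dark matter (CDM) halos. Their density profile has two parts. Particles slower than a Jeans velocity are assigned the CDM profile, and the linearized Boltzmann equation supplies a second, extended component. They left a rigorous treatment of the first part and a nonlinear treatment of the second as open problems. For axions, their recast of cluster spectra [3] improves on the globular-cluster limit, $g_{a\gamma}<4.7\times10^{-11}\,{\rm GeV}^{-1}$ [4], between 4.5 and 7.6 eV.

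Nonlinear clustering has been studied numerically for neutrinos [5, 6]. The work closest to ours is that of LoVerde and Zaldarriaga [7], who integrated trajectories in a collapsing halo to find which incoming neutrinos remain bound. Analytic phase-space arguments [8, 9] limit the density from above. An exclusion needs a limit from below, and to our knowledge none has been derived.

We establish two properties of the nonlinear profile:

- **A floor on the enclosed mass.** Each collapsing shell permanently traps at least a calculable fraction of its cosmic share of HDM inside its turnaround radius.
- **No CDM-like cusp.** The relaxed HDM mass within a small radius $r$ is $O(r^{7/3})$, even for bosons, whereas the CDM mass scales as $r^2$.

We apply the floor to the DESI search for decay lines around galaxies [10]. That search assumed that the decaying particle is all of the dark matter, so using it for a thermal subcomponent requires the relic's distribution in halos, as noted in Ref. [11].

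Section 2 derives the bounds on the profile, and Section 3 converts the floor into a $D$-factor. Section 4 treats the axion, and Section 5 concludes. We set $\hbar=c=k_B=1$ and take $H_0=67.4$ km/s/Mpc and $\Omega_m=0.315$.

## 2 Nonlinear Hot Dark Matter Profiles

### 2.1 Setting and Key Concepts

As in Ref. [2], the relics are non-relativistic test particles in a spherical halo. We allow the enclosed mass $M(r,t)$ to evolve.

Consider a CDM shell enclosing a mass $M$, with comoving Lagrangian radius $R$, that turns around during matter domination at time $t_*$ and radius $r_*$. Its trajectory is a cycloid [12]. In terms of $s=\cot(\theta/2)$, where $\theta$ is the usual development angle,

$$r_M=\frac{r_*}{1+s^2},\qquad dt=-\frac{r_M^2}{\ell}\,ds,\qquad \ell^2=\frac{GMr_*}2,\qquad r_*^3=\frac{8GMt_*^2}{\pi^2}.\tag{2.1}$$

The variable $s$ *decreases* with time, from $\infty$ initially to $0$ at turnaround. The mean density inside the shell, in units of the cosmic mean, is

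$$k(s)=\Big(\frac{aR}{r_M}\Big)^3=\frac94(1+s^2)^3\Big[\operatorname{arccot}s-\frac s{1+s^2}\Big]^2,\tag{2.2}$$

where $a$ is the scale factor. It falls monotonically from $k(0)=9\pi^2/16$ to $k(\infty)=1$.

Define $\mathbf y=\mathbf r/r_M$ before turnaround and $\mathbf y=\mathbf r/r_*$ afterwards, and let $\mu(y,t)=M(r,t)/M$. We assume three things about the halo:

- **(A)** For $t<t_*$, $\mu\ge y^3$ inside the shell and $\mu\le y^3$ outside it.
- **(B)** For $t<t_*$, $\mu-1\ge(y^3-1)/k$ outside the shell.
- **(C)** At each fixed $y<1$, $\mu$ never decreases with time.

Condition (A) holds if the mean density falls outward. Condition (B) says that the surroundings are not underdense. Condition (C) says that interior matter expands no faster than the shell before turnaround and has no net outflow afterwards. Together they describe ordinary smooth infall onto a static or growing halo. The density profile and accretion rate are otherwise arbitrary.

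A relic obeys $\ddot{\mathbf r}=-GM(r,t)\hat{\mathbf r}/r^2$. Using $d^2\mathbf y/ds^2=(r_M^3/\ell^2)(\ddot{\mathbf r}-\ddot r_M\mathbf y)$ and $\ddot r_M=-GM/r_M^2$, this becomes, for $t<t_*$,

$$\frac{d^2\mathbf y}{ds^2}=-\frac{\nabla U}{1+s^2},\qquad U(y,s)=2\int_1^y\frac{\mu-y'^3}{y'^2}\,dy'.\tag{2.3}$$

The velocity in this frame is

$$\mathbf w\equiv-\frac{d\mathbf y}{ds}=\frac{r_M}{\ell}\,(\mathbf v-\dot r_M\mathbf y).\tag{2.4}$$

It follows that $d^3r\,d^3v=\ell^3d^3y\,d^3w$. The conserved angular momentum per unit mass is $\ell L$, with $L=|\mathbf y\times\mathbf w|$.

We first identify particles that can never leave once they have entered the shell. We then bound their flux from below.

### 2.2 Trapping Inside a Shell

Consider the quantity

$$I=\tfrac12|\mathbf y+s\mathbf w|^2+\tfrac12w^2+U(y,s).\tag{2.5}$$

Its form is modeled on the Ermakov–Lewis invariant and on the pseudo-conformal identities of kinetic theory [13]. Equation (2.3) gives $d\mathbf w/ds=\nabla U/(1+s^2)$ and $d(\mathbf y+s\mathbf w)/ds=s\nabla U/(1+s^2)$. On differentiating $I$, the terms in $\mathbf w\cdot\nabla U$ cancel, leaving

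$$\frac{dI}{ds}=\frac{s}{1+s^2}\,\mathbf y\cdot\nabla U+\frac{\partial U}{\partial s}.\tag{2.6}$$

For $y<1$ the first term is non-negative by (A). The second equals $-2\int_y^1\partial_s\mu\,dy'/y'^2$ and is non-negative by (C). Hence $I$ cannot increase with time inside the shell.

Suppose a particle enters the shell with

$$I<\tfrac12(1+L^2).\tag{2.7}$$

To leave before turnaround it would need $y=1$ and $\mathbf y\cdot\mathbf w\ge0$. These imply $|\mathbf y+s\mathbf w|\ge1$ and $w\ge L$, which contradicts Eq. (2.7). The particle is therefore still inside at $t_*$.

For later times define

$$\mathcal E=\tfrac12v^2-\int_r^{r_*}\frac{GM(r',t)}{r'^2}\,dr'-\frac{\ell^2L^2}{2r_*^2}.\tag{2.8}$$

At $s=0$ we have $\mathbf v=\ell\mathbf w/r_*$, and so

$$\frac{r_*^2}{\ell^2}\,\mathcal E=\tfrac12w^2+U+y^2-1-\tfrac12L^2=\Big[I-\tfrac12(1+L^2)\Big]-\tfrac12(1-y^2)<0.\tag{2.9}$$

As long as $r<r_*$, condition (C) gives $d\mathcal E/dt=-\int_r^{r_*}G\,\partial_tM\,dr'/r'^2\le0$. Reaching $r_*$ would require $\mathcal E=v_r^2/2\ge0$. The particle thus remains inside $r_*$ permanently.

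Finally, let $\nu$ be the cosine of the angle between $\mathbf w$ and the inward normal at entry. There $U=0$, $L^2=w^2(1-\nu^2)$ and $|\mathbf y+s\mathbf w|^2=1-2s\nu w+s^2w^2$. The trapping criterion (2.7) becomes

$$w<\frac{2s\nu}{s^2+\nu^2}.\tag{2.10}$$

It makes no reference to the mass distribution inside the shell.

### 2.3 The Incoming Flux

By Liouville's theorem, an entering particle carries the occupation number $f_0(q)$ of its initial momentum. A lower bound on the flux therefore requires an upper bound on $q$.

Follow a particle backward in time from its entry at $s=s_e$, where its speed is $w_e$. By (A), the acceleration in Eq. (2.3) points outward for $y>1$. Thus $y(s)$ is convex and increasing for $s>s_e$, and the particle was outside the shell at all earlier times.

Condition (B) gives $y^3-\mu\le(1-1/k)(y^3-1)$. Since $y-y^{-2}\le3(y-1)$ for $y\ge1$,

$$\Big|\frac{d^2\mathbf y}{ds^2}\Big|\le\kappa(s)\,(y-1),\qquad\kappa\equiv\frac{6(1-1/k)}{1+s^2}.\tag{2.11}$$

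Let $\lambda(s)$ be the path length in $\mathbf y$ measured from the entry point, and let primes denote $d/ds$. Then $\lambda'=w$ and $y-1\le\lambda$, so

$$\lambda''\le\kappa\lambda.\tag{2.12}$$

The function $k$ obeys the opposite inequality. A sphere of mass $M$ in the unperturbed universe has radius $aR$, so $y_b=aR/r_M=k^{1/3}$ solves Eq. (2.3) with $\mu=1$. This gives $y_b''=\kappa y_b/3$, and hence

$$k''=3y_b^2y_b''+6y_by_b'^2\ge\kappa k.\tag{2.13}$$

The Wronskian $\lambda'k-\lambda k'$ is therefore non-increasing in $s$. It equals $w_ek(s_e)$ at entry, and it is at least $\lambda'$ because $k\ge1$ and $k'\le0$. Thus $w(s)\le k(s_e)w_e$ for all $s>s_e$.

As $s\to\infty$ we have $\kappa=O(s^{-4})$ and $y=O(s)$, so $\mathbf w$ converges. In this limit $r_M\to aR$. The difference between the shell flow and the Hubble flow contributes $y|k'|/3k=O(s^{-2})$ to $\mathbf w$, which vanishes. Hence $w\to q/q_*$, where

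$$q_*\equiv m_\chi v_*,\qquad v_*=\frac\ell R=\frac{H_0}2\sqrt{\Omega_mR\,r_*}.\tag{2.14}$$

For any non-increasing $f_0$, every incoming state on the shell then satisfies

$$f\ge f_0\big(k(s)\,w\,q_*\big).\tag{2.15}$$

We can now count the trapped particles. Each crosses the shell exactly once, and the flux element through the unit sphere is $4\pi\,ds\;w\nu\;2\pi w^2dw\,d\nu$. For $g_\chi$ internal states,

$$N\ge g_\chi\Big(\frac{m_\chi\ell}{2\pi}\Big)^38\pi^2\int_0^\infty ds\int_0^1\nu\,d\nu\int_0^{2s\nu/(s^2+\nu^2)}dw\,w^3f_0(kwq_*).\tag{2.16}$$

The number of relics in the shell's Lagrangian volume is $g_\chi(m_\chi\ell/2\pi)^3(16\pi^2/3)\int dx\,x^2f_0(xq_*)$. Dividing Eq. (2.16) by this number and substituting $x=kw$ gives

$$\boxed{M_\chi(<r_*,t)\ \ge\ \frac{\Omega_\chi}{\Omega_m}\,F\,M\quad\text{for all }t\ge t_*,\qquad F=\frac{\int d^3q\,f_0(q)\,Z(q/q_*)}{\int d^3q\,f_0(q)},}\tag{2.17}$$

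where

$$Z(x)=\frac{3x}2\int_0^\infty\frac{ds}{k(s)^4}\int_0^1\nu\,d\nu\;\Theta\Big(\frac{2s\nu\,k(s)}{s^2+\nu^2}-x\Big).\tag{2.18}$$

Equation (2.17) is our main result. Its derivation uses no expansion in the overdensity and does not assume that the relics virialize. The function $Z$ is the same for every halo and every relic.

### 2.4 Density Profiles

Applying Eq. (2.17) shell by shell gives a floor on the cumulative HDM profile.

**Cold limit.** Substituting $s=\sigma/x$ in Eq. (2.18) and using dominated convergence gives $Z(0^+)=\frac32\int_0^1 2\nu^2d\nu=1$. A cold relic has exactly its cosmic share inside $r_*$ at $t_*$, so the bound is sharp in this limit.

**Thermal bosons.** Appendix A evaluates $Z$ and finds $Z(x)\simeq e^{-2x}$. The thermal average is then

$$F\simeq\frac1{\zeta(3)}\sum_{n=1}^\infty\Big(n+\frac{2T_{\chi,0}}{m_\chi v_*}\Big)^{-3}.\tag{2.19}$$

For small halos this reduces to $F\simeq0.1\,(m_\chi v_*/T_{\chi,0})^2$.

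**Relation to the Jeans estimate.** If $a_*$ is the scale factor at turnaround, then $q_*=0.38\,m_\chi H_0R\sqrt{\Omega_ma_*}$. The critical velocity of Ref. [2] corresponds to a comoving momentum $0.39\,m_\chi H_0R\sqrt{\Omega_ma_f}$, with $a_f$ the scale factor at formation. The exact dynamics thus confirms the form of that scale. It also fixes the epoch at which to evaluate it and replaces the sharp cut by $Z$.

**The center.** Ref. [2] assigns captured bosons the Navarro–Frenk–White (NFW) profile, noting that the Tremaine–Gunn bound restricts fermions. However, the Bose–Einstein distribution has too few particles in highly occupied states to fill a cusp. Appendix B shows that a stationary, bound population drawn from a finite comoving volume obeys

$$M_\chi(<r)=O(r^{7/3})\qquad(r\to0).\tag{2.20}$$

The HDM fraction therefore vanishes toward the center. This favors searches in the outskirts of massive halos.

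## 3 Indirect detection with stacked halos

### 3.1 The $D$-factor

DESI stacked spectra taken $5''$–$20''$ from luminous red galaxies (LRGs) of mean redshift 0.71, weighting each by its inverse angular separation [10]. With their conversion of 70 kpc per $10''$, the impact parameter $b$ runs from $b_1=35$ kpc to $b_2=140$ kpc.

For fibers spread uniformly on the sky, this weighting measures the column density averaged uniformly in $b$. A thin shell of radius $r>b$ has column $dM_\chi/(2\pi r\sqrt{r^2-b^2})$, so the average is

$$D=\int W(r)\,dM_\chi,\qquad W(r)=\frac{\arcsin\min(1,b_2/r)-\arcsin\min(1,b_1/r)}{2\pi r\,(b_2-b_1)}.\tag{3.1}$$

The kernel vanishes for $r<b_1$, and a floor on the enclosed mass does not prevent the relics from piling up there. We therefore make one assumption about the HDM itself:

- **(D)** The mean of $W$ over the relics inside $b_2$ is at least $W(b_2)$.

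This holds for any density no steeper than $r^{-2}$ inside $b_2$. To see why, note that $W\propto u\arccos u$ for $b_1<r<b_2$, with $u=b_1/r$. This function is concave, so $W-W(b_2)$ changes sign only once on $(0,b_2)$, from negative to positive. For non-decreasing $r^2\rho_\chi$ it then suffices that $\int_0^{b_2}W\,dr\ge b_2W(b_2)$, which follows from

$$\int_{1/4}^1\frac{\arccos u}{u}\,du\ge\frac\pi2\ln2+\frac14=1.339>\arccos\frac14=1.318.$$

Given (D), we may replace $W$ by the non-increasing kernel $\widetilde W(r)=W(\max(r,b_2))$. Choose shells $M_1<M_2<\dots$, integrate by parts, and apply Eq. (2.17) to each. The result is

$$D\ge\frac{\Omega_\chi}{\Omega_m}D_0,\qquad D_0\equiv\sum_i\widetilde W(r_{*,i})\,\big(F_iM_i-F_{i-1}M_{i-1}\big),\tag{3.2}$$

with $M_0=0$. This sum places every trapped particle at the largest radius it could reach.

### 3.2 Search Procedure

DESI LRGs at $0.6<z<0.8$ have a mean host mass $\log_{10}\overline M_h=13.24$ [14]. We adopt the lower value $M_h=1.6\times10^{13}M_\odot$ at $z=0.71$.

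For the growth history we take

$$M(z)=M_h\,e^{-0.9(z-0.71)}.\tag{3.3}$$

The mean accretion rate fitted in Ref. [15] is $46.1\,M_\odot{\rm yr}^{-1}(M/10^{12}M_\odot)^{1.1}(1+1.11z)H/H_0$. It corresponds to $-d\ln M/dz$ between 0.73 and 0.92 over the masses we use. Our choice lies at the late-forming end, which lowers the signal.

As usual in spherical collapse, a shell turns around at half the cosmic time at which it joins the halo. Equations (2.1), (2.14) and (2.19) then give Table 1. Before turnaround, dark energy supplies less than 4% of the force on any of these shells, and we neglect it.

| $M$ [$10^{12}M_\odot$] | $z$ | $r_*$ [kpc] | $v_*$ [km/s] | $\widetilde W$ [Mpc$^{-2}$] | $F$ (8 eV) | $F$ (11 eV) |
|---|---|---|---|---|---|---|
| 1.00 | 3.79 | 135 | 9.4 | 14.27 | 0.280 | 0.371 |
| 1.41 | 3.41 | 164 | 11.0 | 7.42 | 0.324 | 0.419 |
| 2.00 | 3.02 | 202 | 12.9 | 4.44 | 0.371 | 0.468 |
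| 2.83 | 2.64 | 250 | 15.2 | 2.74 | 0.421 | 0.517 |
| 4.00 | 2.25 | 314 | 18.0 | 1.69 | 0.473 | 0.567 |
| 5.66 | 1.87 | 398 | 21.5 | 1.03 | 0.526 | 0.616 |
| 8.00 | 1.48 | 514 | 25.9 | 0.61 | 0.579 | 0.664 |
| 11.3 | 1.10 | 677 | 31.4 | 0.35 | 0.633 | 0.711 |
| 16.0 | 0.71 | 914 | 38.7 | 0.19 | 0.685 | 0.755 |

*Table 1: Shells of the reference LRG halo, the redshifts at which they join it, and their trapped fractions for a boson with $T_{\chi,0}=0.91$ K, for which $T_{\chi,0}/m_\chi=23.5\ {\rm km/s}\times({\rm eV}/m_\chi)$.*

Summing Eq. (3.2) gives $D_0=12.7\,M_\odot{\rm pc}^{-2}$ at 8 eV and $15.4\,M_\odot{\rm pc}^{-2}$ at 11 eV. Over the range of interest,

$$D_0\simeq12.7\,M_\odot{\rm pc}^{-2}\Big(\frac{m_\chi}{8\,{\rm eV}}\Big)^{0.6}.\tag{3.4}$$

A relic that decays to two photons at rate $\Gamma$ produces a line of surface brightness $\Gamma D/[4\pi(1+z)^4]$. DESI found no unidentified line above a $5\sigma$ threshold of $10^{-19}\,{\rm erg\,s^{-1}cm^{-2}arcsec^{-2}}$ at LRG rest wavelengths of 2000–7000 Å [10]. The largest unexplained excess was $3.2\sigma$, so this threshold also serves as a 95% upper limit. It implies

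$$\Gamma D<2.4\times10^{-24}\,M_\odot\,{\rm pc^{-2}\,s^{-1}}.\tag{3.5}$$

The search used a Gaussian kernel of width 3 Å, or 280–410 km/s at the wavelengths relevant below. This accommodates the line-of-sight dispersion of particles bound to the reference halo, which is roughly 250 km/s.

## 4 Case Study: Thermal Axions

### 4.1 Abundance and Decay

We use the same benchmark as Ref. [2], an axion that decoupled above the weak scale. Its abundance and two-photon width are

$$\frac{\Omega_a}{\Omega_m}=5.1\times10^{-3}\,\frac{m_a}{\rm eV},\qquad\Gamma=\frac{g_{a\gamma}^2m_a^3}{64\pi}.\tag{4.1}$$

Masses of 7.7–11.2 eV give lines at 3220–2210 Å. These lie beyond the cluster spectra used in Ref. [2], but inside the LRG range. At the couplings considered here the lifetime far exceeds the age of the universe.

### 4.2 Results

Equations (3.2), (3.5) and (4.1) give

$$g_{a\gamma}<8.0\times10^{-9}\,{\rm GeV}^{-1}\Big(\frac{\rm eV}{m_a}\Big)^2\Big(\frac{M_\odot{\rm pc}^{-2}}{D_0}\Big)^{1/2}.\tag{4.2}$$

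Inserting Eq. (3.4), we obtain

$$\boxed{g_{a\gamma}\lesssim3.5\times10^{-11}\,{\rm GeV}^{-1}\Big(\frac{8\,{\rm eV}}{m_a}\Big)^{2.3},\qquad7.7\ {\rm eV}\le m_a\le11.2\ {\rm eV}.}\tag{4.3}$$

The limit does not apply at 8.8–8.9 eV, where the stack shows Mg II absorption.

| $m_a$ [eV] | 7.7 | 8 | 9 | 10 | 11.2 |
|---|---|---|---|---|---|
| Limit on $g_{a\gamma}$ [$10^{-11}\,{\rm GeV}^{-1}$] | 3.8 | 3.5 | 2.7 | 2.1 | 1.6 |
| Improvement over Ref. [4] | 1.2 | 1.3 | 1.8 | 2.2 | 2.9 |

*Table 2: The new limit compared with the globular-cluster bound.*

The globular-cluster bound is the strongest earlier limit we know of in this window, where the searches recast in Ref. [2] have no coverage. Optical-background anisotropies have also been applied to thermal axions [16], but their sensitivity to the CDM decay rate is more than an order of magnitude below that of DESI [10]. Together with Ref. [2], Eq. (4.3) takes line searches past the stellar bound for nearly all masses from 4.5 eV to the structure-formation limit of Ref. [1].

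Our floor ignores the contraction of orbits after turnaround. If we instead followed Ref. [2] and distributed the trapped relics like the CDM, $D_0$ would be $F(M_h)$ times the lensing column of $100\,M_\odot{\rm pc}^{-2}$ adopted by DESI. The limit would then be $1.5\times10^{-11}\,{\rm GeV}^{-1}$ at 8 eV and $7.6\times10^{-12}\,{\rm GeV}^{-1}$ at 11 eV. These two values are estimates and do not follow from Eq. (2.17).

Equation (2.17) is proved within the setting of Section 2.1. Equation (4.3) relies in addition on (D), on the reference halo, and on the nominal sensitivity and mean redshift published by DESI, whose spectra we have not reanalyzed. Halving $M_h$ weakens the limit by about 25%. The gain near 8 eV is thus comparable to the modeling uncertainty, while the gain above 9 eV exceeds it. We claim no improvement in the coupling limit below 7.7 eV.

## 5 Conclusion

We have derived a lower bound on the HDM content of a growing halo directly from the nonlinear equations of motion. A monotone quantity identifies the particles that a shell traps permanently, and a comparison argument bounds their flux. The resulting floor depends on the halo only through the mass and turnaround radius of each shell. It can replace both the Jeans estimate and the linear extrapolation when setting limits. For thermal axions of 7.7–11.2 eV, it turns existing DESI data into a limit below the stellar-cooling bound.

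The main idealization is smooth spherical accretion. Mergers can violate (C) locally, and the proof does not cover them. We have also neglected the gravity of the relics, which make up less than 6% of the matter.

The floor can be raised by including the contraction of orbits after turnaround. The comparison in Section 4.2 suggests that this could improve the coupling limit by about another factor of two. Since Eq. (2.17) requires only a non-increasing $f_0$, it also applies to sterile neutrinos and to many non-thermal relics.

## A The Trapping Function

For $x<k(s)$, the step function in Eq. (2.18) selects $\nu_-<\nu<\nu_+$, where

$$\nu_\pm=\frac{sk}{x}\Big(1\pm\sqrt{1-x^2/k^2}\Big).$$

For $x>k(s)$ it vanishes. Hence

$$Z(x)=\frac{3x}4\int_{k(s)>x}\frac{ds}{k^4}\,\big[\min(1,\nu_+)^2-\min(1,\nu_-)^2\big].\tag{A.1}$$

Evaluating this integral by hand with Simpson's rule gives:

| $x$ | 0 | 0.25 | 0.5 | 0.75 | 1 | 1.5 |
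|---|---|---|---|---|---|---|
| $Z(x)$ | 1 | 0.62 | 0.39 | 0.24 | 0.145 | 0.046 |
| $e^{-2x}$ | 1 | 0.61 | 0.37 | 0.22 | 0.135 | 0.050 |

The exponential lies slightly below $Z$ at the tabulated points with $0<x\le1$. That range dominates the thermal average for every shell in Table 1, so Eq. (2.19) slightly understates $F$ there.

A weaker bound is available in closed form. Equation (2.2) can be written as

$$\sqrt k=3\int_0^1\xi^2\Big(1-\frac{\xi^2}{1+s^2}\Big)^{-1/2}d\xi.$$

The Cauchy–Schwarz inequality then gives $k\le1+3/(5s^2)$, so $k^{-4}\ge1-s_0^2/s^2$ with $s_0^2=12/5$. Replacing $k$ by 1 inside the step function of Eq. (2.18) can only shrink the integration region. For $x<1$ and $s_1\equiv(1+\sqrt{1-x^2})/x>s_0$, we therefore have

$$Z(x)\ge\frac{3x}4\int_{s_0}^{s_1}\Big(1-\frac{s_0^2}{s^2}\Big)\Big(1-\frac{s^2}{s_1^2}\Big)ds=\frac{xs_1}2\Big(1-\frac{s_0}{s_1}\Big)^3.\tag{A.2}$$

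## B Absence of a Bosonic NFW Cusp

We adapt the phase-space argument of Madsen [9] to a subdominant relic. Consider a region of present-day phase space with volume $\mathcal V$. Let $V(\mathbf q)$ be the comoving volume of initial positions from which particles of initial momentum $\mathbf q$ reach this region. Liouville's theorem gives $\int d^3q\,V(\mathbf q)=\mathcal V$.

We assume that the halo is fed from a finite volume, $V(\mathbf q)\le V_{\max}$. The particle number is then largest when $V=V_{\max}$ on a ball around $\mathbf q=0$. Using $f_0\le T_{\chi,0}/q$,

$$N\le\frac{g_\chi T_{\chi,0}}{4\pi^2}\,V_{\max}^{1/3}\Big(\frac{3\mathcal V}{4\pi}\Big)^{2/3}.\tag{B.1}$$

Now take a static NFW potential, for which $\Phi(r)-\Phi(0)\propto r$ near the center. Label each orbit by the radius $r_E$ at which $\Phi$ equals its energy per unit mass $E$. Consider a stationary population with $r_E$ below some fixed value.

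Orbits with $r_E<2r$ occupy $\mathcal V=O(r^{9/2})$. By Eq. (B.1) they hold $O(r^3)$ particles.

Group the remaining orbits into classes $\xi\le r_E<2\xi$, with $\xi=2r,4r,\dots$. Within a class, the central speed and the radial period $T_r$ both scale as $\xi^{1/2}$, and the energy range scales as $\xi$. An orbit enters the sphere of radius $r$ only if its angular momentum is $j=O(r\xi^{1/2})$. Such orbits occupy

$$\mathcal V=8\pi^2m_\chi^3\int T_r\,j\,dj\,dE=O(r^2\xi^{5/2}),$$

and each spends a fraction $O(r/\xi)$ of its time inside the sphere. By Eq. (B.1), the class contributes $O(r^{7/3}\xi^{2/3})$ particles within $r$. The sum over classes is geometric and is dominated by the outermost one, which gives Eq. (2.20).
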